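\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\bar d}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Subsection}[1]{\subsection{\sc #1}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{Thm}[prop]{Theorem}

\begin{document}

\title{Projective Maps Between CAT(0) Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study injective maps between CAT(0) spaces that take geodesics to geodesics, with no condition on the parametrization. Suppose that the domain is proper, geodesically complete and without cut points, and that the dilatation grows sublinearly. We show that the map is then a product of dilations, with one family of exceptions, in which the domain is locally a product of two factors away from a discrete set. This extends the theorem of Bennett, Mooney and Spatzier on affine maps, and gives a geodesic rigidity theorem for compact locally CAT(0) spaces.
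\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be CAT(0) spaces, and write $[x,y]$ for the geodesic segment between two points. A continuous injective map $f\colon X\to Y$ is \emph{projective} if $f([x,y])=[f(x),f(y)]$ for all $x,y$. It is \emph{affine on a segment} if it stretches that segment by a constant factor. It is \emph{affine} if this holds on all segments, and a \emph{dilation} if the factor is always the same. Our aim is to decide when a projective map must be affine, and so to what extent a CAT(0) metric can be recovered from its unparametrized geodesics.

Affine maps are well understood. On Riemannian manifolds they were studied by Vilms \cite{Vilms}, Ohta \cite{Ohta} and Lytchak \cite{Ly12}. Bennett, Mooney and Spatzier \cite{BMS} treated proper geodesically complete CAT(0) spaces with a geometric group action. They showed that a continuous affine map from such a space to a CAT(0) space is a product of dilations and a linear map. Lenze \cite{Lenze} proved that continuity is automatic, and determined which of these spaces admit affine maps other than dilations into arbitrary metric spaces.

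The unparametrized problem is mentioned in \cite{BMS} and set aside as much harder. For Riemannian metrics it goes back to Beltrami, Dini and Levi-Civita. Matveev \cite{Matveev} proved that on a closed manifold admitting negative curvature, Riemannian metrics with the same geodesics are proportional. For singular metrics, the closest result we know is due to Duchin, Erlandsson, Leininger and Sadanand \cite{DELS}. It says that a nonpositively curved Euclidean cone metric on a closed surface is determined by its nonsingular geodesics, up to a deformation that is linear in flat charts.

To state our result we need the \emph{dilatation} of $f$ at $x$,
\[
K(x)=\limsup_{r\to0}\frac{\max\{d_Y(f(x),f(y)) : d(x,y)=r\}}{\min\{d_Y(f(x),f(y)) : d(x,y)=r\}}.
\]
We call it \emph{sublinear} if $K(x)/d(x_0,x)\to0$ as $x\to\infty$. A \emph{cut point} is a point with disconnected complement. Spaces and factors are assumed to have more than one point.

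\begin{Thm}[Main Theorem]\label{main}
Let $X$ be a proper geodesically complete CAT(0) space without cut points, $Y$ a CAT(0) space, and $f\colon X\to Y$ a projective map with sublinear dilatation. Then $f$ is bi-Lipschitz, and exactly one of the following holds.
\begin{enumerate}
\item The map $f$ is affine. There are a splitting $X=X_1\times\dots\times X_m$ and constants $0<a_1<\dots<a_m$ with
\begin{equation}\label{product}
d_Y(f(x),f(y))^2=\sum_{i=1}^m a_i^2\,d(x_i,y_i)^2 .
\end{equation}
\item There are a nonempty closed discrete set $V\subset X$ and constants $0<a_1<a_2$ such that each point outside $V$ has a neighborhood $U_1\times U_2$ on which \eqref{product} holds with $m=2$. Through each point of $V$ passes a geodesic that is stretched by $a_1$ on one side and by $a_2$ on the other.
\end{enumerate}
\end{Thm}

No group action is needed, and $X$ need not have pure dimension. The theorem of \cite{BMS} can be recovered as follows. By the preliminary lemmas of \cite[\S3.1]{BMS}, an affine map is the projection to a factor followed by a bi-Lipschitz affine map $f$. One applies the Main Theorem to $f\times\mathrm{id}_\R$, whose domain has no cut points, and uses uniqueness of the de Rham decomposition \cite{FL}.

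The second alternative does occur, even with a geometric action. Let $X$ be the plane built from Euclidean unit squares, six at each vertex. Label the edges horizontal and vertical, alternately around each square, and let $f$ double horizontal lengths. A path is a geodesic when it is straight away from the vertices and makes angles of at least $\pi$ on both sides at each vertex. These conditions are preserved by $f$. But a horizontal edge and the vertical edge opposite to it form a geodesic, so $f$ is not affine. This is the familiar deformation of a half-translation surface.

The next two corollaries describe situations in which this cannot happen.

\begin{corollary}[Projective Maps Are Affine]\label{cor-affine}
Let $f\colon X\to Y$ be as in the Main Theorem.
\begin{enumerate}
\item If $X$ is a topological manifold of dimension at least $3$, then $f$ is affine.
\item If every space of directions of $X$ has diameter $\pi$ in its length metric, then $f$ is affine. This covers products and Euclidean buildings of dimension at least $2$.
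\item If some nonempty open subset of $X$ contains no flat rectangle, then $f$ is a dilation.
\end{enumerate}
\end{corollary}

\begin{corollary}[Geodesic Rigidity]\label{cor-compact}
Let $N$ be a compact, connected, geodesically complete, locally CAT(0) space without local cut points. Suppose a second locally CAT(0) length metric on $N$ has the same topology and the same unparametrized local geodesics. Then Theorem~\ref{main} and Corollary~\ref{cor-affine} apply to the identity map of the universal cover. In particular, if $N$ is locally CAT($-1$) on some nonempty open set, the two metrics are proportional.
\end{corollary}

The main step in the proof is the following statement.

\begin{Thm}[Affine Rays]\label{rays}
In the setting of the Main Theorem, every direction at every point of $X$ is the initial direction of a geodesic ray on which $f$ is affine.
\end{Thm}

To prove it, we show that $f$ is locally bi-Lipschitz and compare the mixed second derivatives of the two distance functions. This yields a quantity conserved along generic geodesics. It is a nonsmooth form of Painlev\'e's integral, and its derivation is modeled on the comparison of two symplectic forms by Matveev and Topalov \cite{MT}. We rely throughout on the structure theory of Lytchak and Nagano \cite{LN}. Since geodesics branch, Theorem~\ref{rays} does not cover all segments. We finish by showing that a small change of speed along a short segment forces a much larger change along one twice as long.

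Neither of the two added hypotheses can be omitted. Every homeomorphism between trees is projective. The Klein model is a projective map $\mathbb H^n\to\R^n$, and its dilatation is $\cosh d(x_0,x)$. We expect that sublinear dilatation can be replaced by completeness of $f(X)$, but we have not proved this.

\section{CAT(0) Spaces}

\Subsection{Tools From Geodesically Complete Spaces}\label{tools}

See \cite{BH} for comparison geometry, the first variation formula and the upper semicontinuity of angles. We write $\Sigma_x$ for the space of directions at $x$, $T_x$ for the tangent cone, and $v_{xy}\in\Sigma_x$ for the direction of $[x,y]$. In $T_x$ we put $\ip\xi\eta=|\xi||\eta|\cos\angle(\xi,\eta)$. Two directions are \emph{antipodes} if their angle is $\pi$. A point is \emph{regular} if $T_x$ is Euclidean.

The following facts hold in any locally compact CAT(0) space with locally extendable geodesics \cite[\S5, \S11 and Theorems 1.2--1.4, 1.6]{LN}.

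\begin{itemize}
\item[(T1)] Each $\Sigma_x$ is a compact, geodesically complete CAT(1) space, and every direction is tangent to a segment. If $r_l\to0$, then $(X,d/r_l,x)$ converges to $T_x$. We call this a \emph{blow-up} at $x$.
\item[(T2)] The dimension is locally bounded, and $X^{\le n}=\{x:\dim T_x\le n\}$ is open. Up to an $\mathcal H^n$-null set it equals an open Lipschitz $n$-manifold $M^n$. The sum of the measures $\mathcal H^n|_{M^n}$ is positive on open sets, and ``almost every'' refers to it. Almost every point is regular. The manifold $M^n$ has charts given by distance functions, in which convex functions are locally differences of convex functions. In these charts $d$ comes from a Riemannian metric that is continuous on the regular points.
\item[(T3)] The set of $x$ for which $T_x$ does not split off $\R^n$ is a countable union of bi-Lipschitz images of compact subsets of $\R^{n-1}$. It contains the boundary of $X^{\le n}$.
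\end{itemize}

We also use a splitting result of Lytchak \cite[Proposition~4.2]{Ly05}.

\begin{itemize}
\item[(T4)] Let $P$ be a nonempty proper closed $\pi$-convex subset of a geodesically complete CAT(1) space. If $P$ contains all antipodes of its points, then $P$ is a spherical join factor.
\end{itemize}

\begin{lemma}\label{regular}
Consider a blow-up at $x$ and a regular point $q\in T_x$ of dimension $n$.
\begin{enumerate}
\item If two sequences of segments starting at $y_l\to q$ converge to nondegenerate segments or rays, then their angles converge.
\item Balls of a fixed radius about points $q_l\to q$ have uniformly bi-Lipschitz distance charts onto open subsets of $\R^n$. These charts converge to a chart at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend one segment backwards and apply upper semicontinuity to both resulting angles. Their sum is at least $\pi$, and equals $\pi$ in the limit. For (2), take $n$ points with orthonormal directions at $q$. The distances to approximating points form a strainer map, which is open \cite[Theorem~1.11]{LN}. Apply (1) to segments extended to a fixed length. It shows that along any short segment near $q_l$, the derivative of this map is almost constant and has norm almost $1$.
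\end{proof}

\Subsection{Extending Generic Geodesics}

Let $X$ be a proper geodesically complete CAT(0) space and fix $y\in X$. Let $\kappa_s(z)$ be the point of $[y,z]$ at distance $s$ from $z$. This is a Lipschitz function of $(z,s)$. Say that $z$ \emph{covers} $\kappa_s(z)$ if both points lie in $\bigcup M^n$ and $\kappa_s$ has a surjective differential at $z$. This relation is transitive.

\begin{lemma}[Extension Lemma]\label{extension}
Let $0<R<R'$ and let $N$ be a null set. Almost every point of $B(y,R')$ is covered by some $z\notin N$ with $R<d(y,z)<R'$.
\end{lemma}

\begin{proof}
Let $W\subset M^n\cap B(y,R')$ have positive measure. By the coarea formula and exhaustion, it suffices to find a set of positive measure in the annulus whose points cover points of $W$, with a common $s$. We use downward induction on $n$. Shrinking $W$, choose $s_0$ with $R<d(y,w)+s_0<R'$ for all $w\in W$. Extend each $[y,w]$ by $s_0$.

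Suppose first that $\kappa_{s_0}(X^{\le n})$ meets $W$ in positive measure. Then (T2) and the area formula give what we want.

Otherwise, almost all of the extensions meet the boundary of $X^{\le n}$. By (T3) there is a bi-Lipschitz map $\phi$ from a compact set $D\subset\R^{n-1}$ to this boundary such that the points $\kappa_s\phi(b)$, $s\le s_0$, fill a part of $W$ of positive measure. The area formula provides $(b,s)$ with these properties:
\begin{itemize}
\item $b$ is a density point of $D$, and $d(p,\phi(\cdot))$ is differentiable at $b$ for a dense set of points $p$;
\item $(b,s)\mapsto\kappa_s\phi(b)$ has invertible differential there, and its value $w$ is a density point of $W$.
\end{itemize}
Blow up at $z=\phi(b)$. Along a subsequence $\phi$ converges to a bi-Lipschitz map $L\colon\R^{n-1}\to T_z$. By first variation, $\ip u{L(\cdot)}$ is linear for every $u\in\Sigma_z$. So $L$ is a linear map into the Euclidean factor, and $T_z=L(\R^{n-1})\times C$. Likewise $\Psi(z',s')=\kappa_{s'}(z')$, read in a chart at $w$, converges to a Lipschitz map $\Psi_\infty\colon T_z\times\R\to\R^n$.

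Since $\dim T_z>n$, some flat $L(\R^{n-1})\times\{c\}$ consists of regular points of dimension $n'>n$. On the product of this flat with $\R$, the map $\Psi_\infty$ is at bounded distance from a linear isomorphism. It is therefore onto, and has invertible differential somewhere. Hence it has nonzero degree on a small $n$-disc.

Use the charts of Lemma~\ref{regular} to transplant this disc and all its small translates to $X\times\R$. Far along the blow-up, their images under $\Psi$ contain a common ball, and this ball meets $W$ in positive measure. By the area formula and Fubini's theorem, $\Psi$ has rank $n$ and takes values in $W$ on a set of positive measure in $M^{n'}\times\R$. Since $\kappa_{s'+t}=\kappa_{s'}\kappa_t$, the map $\kappa_{s'}$ itself has rank $n$ at such points. So for some $s'$, the points of a set of positive measure in $M^{n'}\cap B(y,R')$ cover points of $W$. Apply the inductive hypothesis to this set.
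\end{proof}

\section{Projective Maps}

From now on $f\colon X\to Y$ is as in the Main Theorem. Sublinearity will be used only from Proposition~\ref{generic} onwards.

\Subsection{Regularity of Projective Maps}

Put $\bd(x,y)=d_Y(f(x),f(y))$. This is a CAT(0) metric on $X$ with the same segments as $d$. It has the same topology, because $\bd(x,\cdot)$ has a positive minimum on each $d$-sphere about $x$. Thus \S\ref{tools} applies to it, and we mark its angles and cones with bars. Each $\Sigma_x$ is connected, being a continuous image of $X\setminus\{x\}$.

A \emph{half-plane} in $T_x$ is the cone over a geodesic arc of length $\pi$. Every segment missing the apex lies in one. Recall also that $|\gamma(t)|^2$ is a quadratic polynomial along any geodesic $\gamma$ of $T_x$.

\begin{lemma}[Differentials]\label{differential}
For each $x$ there is a projective homeomorphism $F\colon T_x\to\bar T_x$, linear on half-planes, with the following property. For all $r_l\to0$ there are $\bar r_l\to0$ such that the identity maps $(X,d/r_l,x)\to(X,\bd/\bar r_l,x)$ converge to $F$. Moreover $K(x)=\max_{\Sigma_x}|F|/\min_{\Sigma_x}|F|$ and
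\[
K(x)^{-1}\angle_x\le\bar\angle_x\le K(x)\angle_x .
\]
\end{lemma}

\begin{proof}
Two segments from $x$ make an angle $\pi$ exactly when their concatenation is a segment. By (T1), distinct directions have distinct sets of antipodes. So the identity induces a bijection $\varphi\colon\Sigma_x\to\bar\Sigma_x$ preserving antipodes. It is a homeomorphism, since both spaces are quotients of a small sphere about $x$.

Take limits along a nonprincipal ultrafilter, and write $\asymp$ when a ratio has a finite positive limit. Let $y_l,w_l\to x$ have limit directions that are distinct and not antipodal. We claim that $d(x,y_l)\asymp d(x,w_l)$ if and only if $[y_l,w_l]$ extends to segments $[y_l',w_l']$, shrinking to $x$, in such a way that the limit direction changes at both ends. The forward implication is seen in $T_x$. Conversely, suppose $d(x,y_l)=o(d(x,w_l))$. Since $w_l$ lies within $d(x,y_l)$ of $[x,w_l']$, we get $\angle_x(w_l,w_l')\to0$.

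This criterion is the same for $\bd$. As $\Sigma_x$ is connected, there are $\bar r_l$ such that $d(x,y_l)\asymp r_l$ if and only if $\bd(x,y_l)\asymp\bar r_l$. Relate $p\in T_x$ to $\bar p\in\bar T_x$ when they are limits of one sequence. This relation is closed and covers $\varphi$. It matches bounded sets with bounded sets and segments with segments, and it relates each apex only to the other.

Suppose $p$ is related to distinct points $\bar p,\bar p'$, necessarily on one ray. Choose related points $q,\bar q$ with $0<\angle(p,q)<\pi$. Every point of the flat triangle $\bar q\bar p\bar p'$ is related to a point of $[p,q]$. Take a segment in this triangle that is nearly, but not exactly, radial, and extend its approximating segments in $X$. The limit in $\bar T_x$ passes as close to the apex as we like. The limit in $T_x$ contains a nondegenerate piece of $[p,q]$, so it stays a fixed distance from the apex. This is a contradiction. By symmetry, the relation is the graph of a projective homeomorphism $F$.

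Since $F$ preserves segments and antipodes, it maps half-planes onto half-planes. A continuous injective map of a planar domain that preserves collinearity is a projective transformation \cite{Shiffman}. Here it preserves the line at infinity and the origin, so it is linear. Thus $\varphi$ determines $F$ up to scale, and we may normalize so that $F$ is independent of all choices. The last assertions follow from linearity on half-planes.
\end{proof}

\begin{lemma}\label{lipschitz}
The metrics $d$ and $\bd$ are locally bi-Lipschitz equivalent.
\end{lemma}

\begin{proof}
Suppose $x_l,x_l'\to x$ and $\bd(x_l,x_l')/d(x_l,x_l')\to\infty$. Put
\[
\psi_l(w)=\frac{\bd(x_l,w)-\bd(x_l',w)}{\bd(x_l,x_l')}.
\]
Its derivative at $w$ along a unit speed $\bd$-geodesic is at most $\bar\angle_w(x_l,x_l')/\bd(x_l,x_l')$ in absolute value. By comparison, this is locally uniformly bounded on $X\setminus\{x\}$. It tends to zero pointwise, since $\bar\angle_w\le K(w)\angle_w$. As $X\setminus\{x\}$ is connected, dominated convergence shows that the oscillation of $\psi_l$ on a fixed small sphere about $x$ tends to zero. But $\psi_l$ takes the values $\pm1$ where a line through $x_l,x_l'$ meets that sphere. The opposite inequality is symmetric.
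\end{proof}

Call $x$ \emph{conformal} if $K(x)=1$. Call it a \emph{vertex} if $F$ is not affine, that is, if $|Fv|\ne|Fw|$ for some antipodes $v,w$. If $\Sigma_x$ has diameter $\pi$ in its length metric, then any two antipodes bound a half-plane, so $x$ is not a vertex. This applies when $\Sigma_x$ is a join. By (T3), there are only countably many vertices. Note that $F\colon T_x\to\bar T_x$ itself satisfies our standing hypotheses, and that its only possible vertex is the apex.

The next lemma is a version of Weyl's theorem on metrics that are both conformally and projectively equivalent.

\begin{lemma}\label{weyl}
If conformal points are dense in an open set $U$, then $f$ is affine on every segment in $U$.
\end{lemma}

\begin{proof}
Let $x\in U$ and let $q\in T_x$ be regular. Then $F(q)$ is regular too, since regularity means that antipodes are unique. Approximating $q$ by conformal points, we see from Lemma~\ref{regular} that $F$ preserves angles at $q$. Such $q$ are dense and $F$ is linear on half-planes, so $|F|$ is constant on $\Sigma_x$. Thus all of $U$ is conformal.

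Let $\gamma(s)$ be a geodesic in $U$ and $s_0$ an interior parameter. Choose a unit speed broken geodesic $w(t)$ in $U\setminus\{\gamma(s_0)\}$ from a later point of $\gamma$ to an earlier one. Let $\alpha(s)$ and $\beta(t)$ be the $\bd$-speeds of these curves. Put $D=d(\gamma(s),w(t))$ and $\bar D=\bd(\gamma(s),w(t))$ for $s$ near $s_0$. Conformality gives $\partial_s\bar D=\alpha\,\partial_sD$ and $\partial_t\bar D=\beta\,\partial_tD$. The mixed derivative $\mu=\partial_t\partial_sD$ is a bounded function, by comparison. Hence $(\alpha(s)-\beta(t))\mu(s,t)=0$ almost everywhere.

By convexity, the right derivative $\partial_sD$ is right continuous in $s$. So $\mu(s,\cdot)$ converges weakly as $s\downarrow s_0$ to a function $\mu_0$, and $\int\mu_0=2$. Let $\alpha_0$ be an essential limit value of $\alpha$ from the right. Then $\beta=\alpha_0$ almost everywhere on $\{\mu_0>0\}$. For $s$ close to $s_0$, the function $\mu(s,\cdot)$ has positive integral over this set. Thus $\alpha=\alpha_0$ almost everywhere just to the right of $s_0$. Likewise $\alpha$ is constant just to the left. The two constants agree because $\gamma(s_0)$ is conformal.
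\end{proof}

\Subsection{A Conservation Law}

We begin with some linear algebra. Let $A$ be a positive definite operator on $\R^k$ with distinct eigenvalues $a_1^2<\dots<a_m^2$. Its \emph{spectrum} will mean the set $\{a_i\}$. The \emph{type} of a unit vector $v$ is the function $a_i\mapsto|v_i|$, extended by zero, where the $v_i$ are the components of $v$ in the eigenspaces.

Put $\sigma(v)=\ip{Av}v^{1/2}$. Let $h=h(v)$ be the gradient of $\log\sigma$ on the unit sphere, and let $E=E(v)$ be the Hessian of $\sigma$ on $\R^k$. Then $Ev=0$, and
\begin{equation}\label{algebra}
A=\sigma^2(v+h)\otimes(v+h)+\sigma E,\qquad \det(E|_{v^\perp})=\sigma^{-(k+1)}\det A .
\end{equation}
Let $h^e$ be the component of $h$ in the $e$-eigenspace of $E$. By the first formula, $\sigma$ and the numbers $|h^e|$ determine the type of $v$. Also, $\sigma E|_{v^\perp}$ is inverse to the compression of $A^{-1}$ to $v^\perp$. It follows that the logarithms of the ordered eigenvalues of $E|_{v^\perp}$ are $(3a_m/a_1)$-Lipschitz functions of $v$.

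By Lemma~\ref{lipschitz} and metric differentiability \cite{Kirchheim}, at almost every regular point $y$ the metric $\bd$ agrees to first order with a norm $\sigma_y$ on $T_y$. This norm is CAT(0), hence comes from an operator $A_y$. We call such points \emph{smooth}, and write $\spec(y)$ for the spectrum of $A_y$. Given smooth points $y\neq z$, let $h_y,E_y$ refer to $v_{yz}$, and let $h_z,E_z$ refer to $v_{zy}$.

\begin{lemma}[Conservation Law]\label{conservation}
For almost every pair $(y,z)$ there is a bilinear form
\[
\Theta(\xi,\zeta)=\ip\xi{\partial_\zeta v_{yz}}=\ip\zeta{\partial_\xi v_{zy}}
\]
on $T_y\times T_z$. It has norm at most $1/d(y,z)$, and $\Theta(E_y\xi,\zeta)=\Theta(\xi,E_z\zeta)$.
\end{lemma}

\begin{proof}
At a smooth point $y$, the gradients of $d(\cdot,z)$ and $\bd(\cdot,z)$, both taken with respect to $d$, are $-v_{yz}$ and $-\nabla\sigma_y(v_{yz})$. They are locally Lipschitz in $z$, locally uniformly in $y$. The same holds with the variables exchanged. So, in charts, each of the two iterated derivatives equals the distributional mixed derivative almost everywhere. For $d$ this gives the two formulas for $\Theta$. For $\bd$ it gives the last identity. The bound comes from angle comparison.
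\end{proof}

\begin{corollary}\label{types}
For almost every pair $(y,z)$ such that $f$ is affine on $[y,z]$, the directions $v_{yz}$ and $v_{zy}$ have the same type.
\end{corollary}

\begin{proof}
On this set of pairs, $\sigma_y(v_{yz})=\bd(y,z)/d(y,z)=\sigma_z(v_{zy})$. Differentiating the logarithm of the first equation in $z$, at a density point, gives $\Theta(h_y,\zeta)=-\ip{h_z}\zeta/d(y,z)$. Take $\zeta=h_z^e$. Since $\Theta(h_y,h_z^e)=\Theta(h_y^e,h_z^e)$, we get $|h_z^e|\le|h_y^e|$. By symmetry, equality holds.
\end{proof}

\begin{prop}[Generic Segments]\label{generic}
Almost every nonconformal point $y$ has the following property. Given $0<R<R'$, almost every $v\in\Sigma_y$ equals $v_{yz}$ for a smooth point $z$ such that $R<d(y,z)<R'$, $f$ is affine on $[y,z]$, and $\spec(y)\subset\spec(z)$.
\end{prop}

\begin{proof}
Let $y\in M^k$. Say that $(y,z)$ has \emph{full rank} if Lemma~\ref{conservation} holds there and $z\mapsto v_{yz}$ has a surjective differential. Then $\Theta$ defines an injection $v_{yz}^\perp\to v_{zy}^\perp$ intertwining $E_y$ and $E_z$. By \eqref{algebra},
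\begin{equation}\label{integral}
\log\det A_y-(k+1)\log\sigma_y(v_{yz})=\sum_{i\in I}\log e_i ,
\end{equation}
where the $e_i$ are the ordered positive eigenvalues of $E_z$, and $I$ is a set of $k-1$ indices. Call a pair of full rank \emph{typical} if the conclusion of Corollary~\ref{types} holds whenever it applies, and
\begin{itemize}
\item $y$ is a density point of the set of $y'$ for which $(y',z)$ has full rank with the same $I$;
\item $A$ is approximately continuous at $y$;
\item the differential of $d(\cdot,z)$ has a symmetric approximate derivative at $y$, in a fixed chart from (T2).
\end{itemize}
Almost every pair of full rank is typical, by the theorems of Alexandrov and Fubini. Fix a nonconformal $y$ for which all the exceptional points $z$ form a null set.

The logarithm map at $y$ is Lipschitz and maps a neighborhood in $M^k$ onto a ball in $T_y$. By the area formula, almost every direction is $v_{yw}$ for some $(y,w)$ of full rank, with $w$ outside any given null set. Surjectivity of the differential passes to points that cover $w$. So by Lemma~\ref{extension}, almost every direction comes from a typical pair $(y,z)$ with $z$ in any given annulus and outside any given null set.

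It therefore suffices to show that $f$ is affine on $[y,z_0]$ for almost every $z_0$ with $(y,z_0)$ of full rank. The inclusion of spectra then follows from Corollary~\ref{types}, since almost every direction has a component in each eigenspace. By the coarea formula, a null set of directions accounts for only a null set of such $z_0$. Put $v=v_{yz_0}$. We may assume that $h=h(v)\ne0$. We may also assume that there are typical pairs $(y,x)$ and $(y,z)$, with $x$ and $z$ arbitrarily far away, such that $v_{yx}=-v$ and $z_0\in[y,z]$.

The gradient of $d(\cdot,x)+d(\cdot,z)$ vanishes at $y$. So there is a symmetric operator $H$ such that, on a set of density one at $y$,
\[
v_{y'x}+v_{y'z}=-H(y'-y)+o(|y'-y|).
\]
Subtract the equations \eqref{integral} for $(y',x)$ and $(y',z)$. The determinants cancel, and the difference vanishes at $y'=y$. The Lipschitz bound on the eigenvalues gives
\[
\bigl|\log\sigma_{y'}(v_{y'z})-\log\sigma_{y'}(-v_{y'x})\bigr|\le 3K(x)\angle_x(y,y')+3K(z)\angle_z(y,y').
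\]
The left side is $|\ip h{H(y'-y)}|+o(|y'-y|)$. Hence
\[
|Hh|\le\epsilon:=\frac{3K(x)}{d(y,x)}+\frac{3K(z)}{d(y,z)} .
\]
By sublinearity, $\epsilon$ can be made arbitrarily small.

Choose $y_l\to y$ in our set of density one, with $A_{y_l}\to A_y$ and $(y_l-y)/r_l\to\xi=h/|h|$, where $r_l=d(y,y_l)$. Then $|v_{y_lx}+v_{y_lz}|\le(\epsilon/|h|+o(1))r_l$. Fix $p\in(y,z_0]$ and put $t=d(y,p)$. Let $\eta$ be a subsequential limit of $(v_{y_lz}-v_{y_lp})/r_l$, so that $\eta\perp v$. Let $\xi^\perp$ be the component of $\xi$ orthogonal to $v$. We claim that
\begin{equation}\label{eta}
|\eta|\le|\xi^\perp|/t,\qquad \ip\eta\xi\ge|\xi^\perp|^2/t-O(\epsilon).
\end{equation}
The first inequality follows from $\angle_{y_l}(p,z)\le\pi-\angle_p(y_l,z)\le\angle_p(y,y_l)$. For the second, add the CAT(0) cosine inequalities at $y$ and at $y_l$ to get
\[
\cos\angle_{y_l}(y,p)+\cos\angle_y(y_l,p)\ge r_l|\xi^\perp|^2/t-o(r_l).
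\]
Add the same inequality for $x$. The terms at $y$ cancel, and $v_{y_ly}\to-\xi$ by Lemma~\ref{regular}. This proves \eqref{eta}. Hence $\eta=\xi^\perp/t+O(\sqrt\epsilon)$, with a constant independent of $x$ and $z$.

The same argument applies to $\bd$, whose unit vectors are $u/\sigma(u)$. Let $\Pi$ be the projection along $v$ that is orthogonal for $\sigma_y$. The vector corresponding to $\eta$ is $\Pi\eta/\sigma_y(v)$, and we obtain
\[
\frac{\Pi\xi}{\sigma_y(v)\,t}=\frac{\Pi\xi}{\bd(y,p)}+O(\sqrt\epsilon).
\]
Letting $\epsilon\to0$ gives $\bd(y,p)=\sigma_y(v)\,d(y,p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rays}]
Call a segment or ray \emph{affine} if $f$ is affine on it. This property passes to limits. Let $Z_0$ be the set of points provided by Proposition~\ref{generic}. The theorem holds at these points.

Let $y\notin\overline{Z_0}$. Take a ray from $y$ in a direction that does not point to a vertex; such directions are dense. By Lemma~\ref{weyl}, the ray is affine up to its first point $x$ in $\overline{Z_0}$, if there is one. In that case choose $x_l\in Z_0$ tending to $x$, and affine rays from $x_l$ that continue $[y,x_l]$. A limit is an affine ray continuing $[y,x]$. The two speeds agree, since $x$ is not a vertex. So the theorem holds at $y$.

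It thus holds on a dense set. Given any $x$ and $v\in\Sigma_x$, choose $y_l\to x$ in this set with $v_{xy_l}\to v$. A limit of affine rays continuing $[x,y_l]$ has direction $v$.
\end{proof}

We can now take $\bar r_l=r_l$ in Lemma~\ref{differential}. With this normalization, put $\sigma(v)=|Fv|$ at every point. It is the initial $\bd$-speed of any unit speed geodesic with direction $v$.

\Subsection{Local Splittings}

\begin{lemma}\label{cone}
If $x$ is not a vertex, then $T_x=T_1\times\dots\times T_m$, and $F$ satisfies \eqref{product} for some $a_1<\dots<a_m$.
\end{lemma}

\begin{proof}
Let $P\subset\Sigma_x$ be the set where $\sigma$ attains its maximum $a$. It contains its antipodes. On each half-plane, $a^2|p|^2-|Fp|^2$ is a nonnegative quadratic form, and the points of $P$ lie in its kernel. Hence $P$ is $\pi$-convex. If $P\ne\Sigma_x$, then (T4) splits off the cone over $P$, and $|F(p,p')|^2=a^2|p|^2+|Fp'|^2$. Repeating this in the other factor gives $|Fp|^2=\sum a_i^2|p_i|^2$. The affine map $F$ stretches each ray by the same factor as the asymptotic ray from the apex, and \eqref{product} follows.
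\end{proof}

This defines $\spec(x)$, and the type of a direction at $x$, whenever $x$ is not a vertex. Antipodes have the same type. The type, viewed as a point of $S^{m-1}$, is a $1$-Lipschitz function of the direction. A direction is \emph{pure} if it lies in a single factor $T_i$.

\begin{lemma}\label{continuity}
Let $x_l\to q$, either in $X$ or in a blow-up, where $q$ is not a vertex. Let segments from $x_l$ with directions $v_l$ converge to a nondegenerate segment with direction $v$.
\begin{enumerate}
\item We have $\sigma(v_l)\to\sigma(v)$.
\item If the $x_l$ are not vertices and the $v_l$ are pure, then $v$ is pure.
\end{enumerate}
In particular, if the $x_l$ are smooth and $q$ is regular, then $A_{x_l}\to A_q$ in the charts of Lemma~\ref{regular}.
\end{lemma}

\begin{proof}
Take affine rays from $x_l$ in the direction $v_l$ and in an antipodal direction. The second ray continues both the first ray and the given segment. This persists in the limit, where all three directions have the same value of $\sigma$. That proves (1).

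A direction $u$ is pure exactly when $|\sigma(w)-\sigma(u)|\le C\angle(u,w)^2$ for all $w$, and $C$ can be taken locally uniform. This inequality passes to the limit, by (1) and upper semicontinuity of angles.
\end{proof}

\begin{lemma}[Local Splitting Lemma]\label{splitting}
Suppose that $f$ is affine on all segments in an open ball $B$ about $o$, and let $\spec(o)=\{a_1,\dots,a_m\}$. Then $o$ has a neighborhood $U_1\times\dots\times U_m$ on which \eqref{product} holds. If $B=X$, this neighborhood is $X$.
\end{lemma}

\begin{proof}
There are no vertices in $B$. Call $[x,z]\subset B$ an \emph{$a$-segment} if $v_{xz}$ is pure and $\sigma(v_{xz})=a$. In that case $\bd(x,\cdot)/d(x,\cdot)=\sigma(v_{x\,\cdot})$ has derivative zero at $z$. By first variation, $\ip{Fv_{zx}}{F\zeta}=a^2\ip{v_{zx}}\zeta$ for all $\zeta\in T_z$. So $v_{zx}$ is pure, and the same holds all along the segment. Using first variation again, we see that for each $y\in B$
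\begin{equation}\label{constant}
\bd(y,\cdot)^2-a^2d(y,\cdot)^2\quad\text{is constant on every $a$-segment.}
\end{equation}

We use the quasi-inner product of Berg and Nikolaev \cite{BN}. For formal linear combinations of points of $B$ with coefficient sum zero, put
\[
(\mu,\nu)=-\tfrac12\sum_{p,q}\mu(p)\nu(q)\,d(p,q)^2 .
\]
This form is symmetric and bilinear, and $(q-p,q-p)=d(p,q)^2$. Fix $a=a_1$. Write $p\sim q$ if $p$ and $q$ are joined by a chain of $a$-segments. Let $\mathcal A$ be the span of the corresponding differences $q-p$. Write $p\approx q$ if $q-p$ is orthogonal to $\mathcal A$. This is a closed equivalence relation. By \eqref{constant}, for $\mu\in\mathcal A$ the form defined by $\bd$ equals $a^2(\mu,\nu)$. Comparing with the same fact for $b\ne a$, we find that the endpoints of a $b$-segment are $\approx$-equivalent.

Given $x,z$ near $o$, there is a $y$ with $x\sim y\approx z$. Indeed, let $y$ be a point nearest to $x$ in the $\approx$-class of $z$. If $v_{yx}$ had a $b$-component with $b\neq a$, then a $b$-segment would lead closer to $x$. So $y=x$, or $[y,x]$ is an $a$-segment. The point $y$ is unique, since points related in both ways have distance zero.

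Define $P$ and $P'$ by $o\sim Pz\approx z$ and $z\sim P'z\approx o$. Given $z,w$, choose $u$ with $z\sim u\approx w$. Then $d(z,w)^2=d(z,u)^2+d(u,w)^2$. The elements $\mu=u-z$ and $\mu'=Pw-Pz$ lie in $\mathcal A$, and their difference is orthogonal to $\mathcal A$. So $(\mu-\mu',\mu+\mu')=0$, which says that $d(z,u)=d(Pz,Pw)$. In the same way, $d(u,w)=d(P'z,P'w)$.

Thus $(P,P')$ is an isometric embedding into the product of the two classes of $o$. Its image contains all pairs $(y,y')$ near $(o,o)$, as we see by choosing $u$ with $y'\sim u\approx y$. The same holds for $\bd$, and $\bd=ad$ on the first factor. In the second factor, segments are still affine, tangent cones still split as in Lemma~\ref{cone}, and the spectrum at $o$ is $\{a_2,\dots,a_m\}$. We conclude by induction on $m$. If $B=X$, no restriction to nearby points is needed.
\end{proof}

\Subsection{The Spectrum and the Vertices}

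For any $x$, Lemma~\ref{splitting} applies to $F$ on the connected set $T_x\setminus\{0\}$. So the spectrum is constant on this set. If $x$ is not a vertex, its value is $\spec(x)$. At a vertex we take this as the definition of $\spec(x)$.

\begin{lemma}\label{spectrum}
The set $\spec(x)$ does not depend on $x$.
\end{lemma}

\begin{proof}
Lemma~\ref{continuity} has two consequences. First, if smooth points $y_l$ converge in a blow-up to a regular point of $T_x\setminus\{0\}$, then $\spec(y_l)\to\spec(x)$. Second, if $x_l\to x$, then every limit of elements of $\spec(x_l)$ lies in $\spec(x)$. For the second claim, the first lets us assume that the $x_l$ are smooth and different from $x$. We then blow up at scale $d(x,x_l)$ and take limits of pure directions.

If all points are conformal, the lemma follows from Lemmas~\ref{weyl} and~\ref{splitting}. Otherwise let $S$ be the spectrum of any nonconformal point. It suffices to show that the closed set $Z=\{x:S\subset\spec(x)\}$ is all of $X$.

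Suppose $p\notin Z$, and let $x\in Z$ be nearest to $p$. Choose a regular unit vector $q\in T_x$ with $\angle(q,v_{xp})<\pi/4$. Smooth points converging to $q$ in a blow-up are eventually nonconformal. So we can choose such points $y_l$ to satisfy Proposition~\ref{generic}. Given $r>0$, it provides $z_l$ with
\[
r<d(y_l,z_l)<2r,\qquad \angle_{y_l}(x,z_l)\to\pi,\qquad \spec(y_l)\subset\spec(z_l).
\]
A limit point $z$ lies in $Z$, and has $v_{xz}=q$ and $r\le d(x,z)\le2r$. For small $r$ it is closer to $p$ than $x$ is, a contradiction.
\end{proof}

From now on the spectrum is $a_1<\dots<a_m$. Since $a_1\le\sigma\le a_m$, the map $f$ is bi-Lipschitz. Let $V$ be the set of vertices.

\begin{lemma}[Vertices]\label{vertices}
Let $x\in V$. Then $m=2$. Each of the sets $P=\{\sigma=a_2\}$ and $Q=\{\sigma=a_1\}$ disconnects $\Sigma_x$, and some point of $P$ is antipodal to a point of $Q$. The set $V$ is closed and discrete.
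\end{lemma}

\begin{proof}
Give $\Sigma_x$ its length metric. Clearly $m\ge2$. Put $P=\{\sigma=a_m\}$, which is $\pi$-convex as in Lemma~\ref{cone}. By linearity on half-planes, a point $p$ near $u\in P$ lies in the cone over $P$ exactly when $[u,p]$ is stretched by $a_m$. So near $u$, this cone is the $U_m$-slice of a local splitting. In particular, $P$ is nowhere dense.

A direction $v\notin P$ is never at distance exactly $\pi$ from a point of $P$, since the two would bound a half-plane. By compactness, the set $\{u\in P:d(u,v)<\pi\}$ is locally constant in $v$. If $\Sigma_x\setminus P$ were connected, this set would always be $P$. Then $P$ would contain its antipodes and $\Sigma_x$ would be a join by (T4), which is impossible at a vertex. So $P$ disconnects $\Sigma_x$, and hence does so locally near one of its points. But the complement of a $U_m$-slice is connected when $m\ge3$. Therefore $m=2$. The argument for $Q$ is the same.

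Every $v\in\Sigma_x$ lies on an arc of length $\pi/2$ from $P$ to $Q$. By density it suffices to check this for $v\notin P\cup Q$. Take an $a_2$-segment from $v$ along the second component of the radial direction. On the sector that it spans with the apex, $F$ has singular values $a_1$ and $a_2$. Extending the corresponding arc gives the claim.

If $u\in P$ and $w\in Q$ are not antipodal, they are orthogonal singular directions in a half-plane. If this held for all such pairs, any two directions would lie on a closed curve of length $2\pi$. Then $\Sigma_x$ would have diameter $\pi$, which is again impossible.

By Theorem~\ref{rays}, each vertex now lies on a line that is stretched by $a_1$ on one side and by $a_2$ on the other. Suppose vertices $x_l\ne y$ converge to a point $y$. Blowing up at scale $d(y,x_l)$ gives a line in $T_y$ on which the speed of $F$ jumps away from the apex. This contradicts Lemma~\ref{differential}.
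\end{proof}

\begin{lemma}\label{typecont}
Let segments from $x_l$ with directions $v_l$ converge to a nondegenerate segment from $x\notin V$ with direction $v$. Then the types of the $v_l$ converge to the type of $v$.
\end{lemma}

\begin{proof}
Pass to a subsequence on which $|(v_l)_i|\to p_i$ for each $i$. If $p_i>0$, choose directions $u_l$ in the $i$-th factor with $\ip{v_l}{u_l}=-|(v_l)_i|$. By Lemma~\ref{continuity}, segments in these directions subconverge to one whose direction $u$ is in the $i$-th factor. Semicontinuity of angles gives $\ip vu\le-p_i$, so $|v_i|\ge p_i$. Both lists have square sum $1$.
\end{proof}

\Subsection{Proof of Theorem~\ref{main}}

It remains to show that $f$ is affine on segments that miss $V$. This is clear if $m=1$, so assume $m\ge2$. Write $\ell=\log\sigma$.

Call a type \emph{interior} if all $m$ of its entries are positive. A direction $v$ of interior type lies in a flat $\R^m\subset T_x$, a product of lines in the factors. We compute $h(v)$ and $E(v)$ in this flat. There $v$ is a cyclic vector of $A$. Hence $E|_{v^\perp}$ has $m-1$ simple eigenvalues, which strictly interlace the numbers $a_i^2/\sigma(v)$, and all the corresponding $h^e$ are nonzero.

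For $v'\in\Sigma_x$ near $v$, let $v''\in\R^m$ be the vector near $v$ that has the type of $v'$. The product formula gives $\ip\xi{v'}=\ip\xi{v''}+O(\angle(v,v')^2)$ for $\xi\in\R^m$. Consequently, for each $e$,
\begin{equation}\label{expansion}
|\ell(v')-\ell(v)|\le|\ip{h^e}{v'}|+|h-h^e|\,\angle(v,v')+O(\angle(v,v')^2).
\end{equation}

We need a form of the Conservation Law that holds at singular points.

\begin{lemma}\label{pointwise}
Let $x,z\notin V$, and let $v=v_{xz}$ and $w=v_{zx}$ have interior type. Let $e>0$ be an eigenvalue of $E(v)$ that is neither an eigenvalue of $E(w)$ nor one of the numbers $a_i^2/\sigma(w)$. Then $\ip{h^e(v)}{v_{xz(t)}}=o(t)$ along any geodesic $z(t)$ starting at $z$.
\end{lemma}

\begin{proof}
For $p,p'$ near $x$ and $q,q'$ near $z$, consider the mixed difference
\[
d(p',q')-d(p',q)-d(p,q')+d(p,q).
\]
By first variation and comparison, it is $O(d(p,p')\,d(q,q'))$. Put $\xi=h^e(v)$, let $\zeta$ be the direction of $z(t)$, and let $t_l\to0$. Blow up at $z$ with scales $t_l$, and at $x$ with scales $s_l$. Divided by $s_lt_l$, the mixed differences subconverge to a function $\Omega(p,p';q,q')$ on $T_x^2\times T_z^2$ with the same bound. If $s_l\to0$ fast enough, then $\Omega(0,\xi;0,\zeta)=-\lim\ip\xi{v_{xz(t_l)}}/t_l$. So it suffices to prove that $\Omega(0,p;0,q)=O(\epsilon)$ whenever $p$ and $q$ are regular points within $\epsilon$ of $\xi$ and $\zeta$.

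All points of $(0,p]$ are regular. At such a point, directions towards points near $z$ converge to the direction $\tilde v$ of the ray asymptotic to $v$. It has the type of $v$, and in the $i$-th factor it makes the angle $\angle(p_i,v_i)$ with the radial direction. Write $\xi=\sum c_iv_i$. Then the velocity of $s\mapsto sp$ is within $\epsilon$ of $\sum c_i\tilde v_i$, which is an $e$-eigenvector of $E(\tilde v)$. Define $\tilde w$ along $(0,q]$ in the same way. On the full tangent space, the eigenvalues of $E(\tilde w)$ are those of $E(w)$, together with some of the $a_i^2/\sigma(w)$. So $E(\tilde w)-e$ has a uniformly bounded inverse.

Take short pieces of the two radial segments, and transplant them to $X$ by the charts of Lemma~\ref{regular}. After generic small translations in the charts, the mixed difference of their endpoints is the double integral of $-\Theta(\xi',\zeta')$, where $\xi',\zeta'$ are the velocities. Let $E_1,E_2$ be the operators in Lemma~\ref{conservation} at a pair of points of these curves. By Lemmas~\ref{regular} and~\ref{continuity}, they are as close as we like to $E(\tilde v)$ and $E(\tilde w)$, once the pieces are short and $l$ is large. Hence
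\[
\Theta(\xi',\zeta')=\Theta\bigl((E_1-e)\xi',(E_2-e)^{-1}\zeta'\bigr)=O(\epsilon\,|\xi'||\zeta'|).
\]
Integrate, let $l\to\infty$, and sum over the pieces. The contribution from near either apex is negligible, by the bound on $\Omega$.
\end{proof}

Put $\delta(x,z)=\ell(v_{zx})-\ell(v_{xz})$. By Lemma~\ref{typecont}, this is continuous on pairs of distinct points outside $V$. Apply the same lemma to segments extended to a fixed length. It shows that the types at the two ends of a segment become uniformly close as the segment shrinks to a point $o\notin V$. In particular, $\delta\to0$.

\begin{lemma}[Amplification Lemma]\label{amplify}
Let $o\notin V$ and let $p$ be an interior type. Then $f$ is affine on all segments sufficiently near $o$ whose initial type is sufficiently near $p$.
\end{lemma}

\begin{proof}
Put $b=|h(p)|$. Choose $\lambda<1$ such that $|h-h^e|\le\lambda b$ for all types near $p$ and all positive eigenvalues $e$. Put $\epsilon=(1-\lambda)/128$. We work in a small ball $\mathcal U$ of types about $p$, on which $h$ is within $\epsilon b/2$ of $h(p)$.

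Suppose both ends of $[x,z]$ have type in $\mathcal U$ and $\delta(x,z)\ne0$. By the determinant formula in \eqref{algebra}, some eigenvalue of $E(v_{xz})$ is not an eigenvalue of $E(v_{zx})$. For small $\mathcal U$, strict interlacing shows that it satisfies the hypothesis of Lemma~\ref{pointwise}. By \eqref{expansion}, we conclude:
\begin{equation}\label{slow}
\text{as $z$ moves, $\ell(v_{xz})$ changes at most $\lambda b$ times as fast as $v_{xz}$.}
\end{equation}

Now let $[x,z]$ be a segment near $o$ with type near $p$. Put $r=d(x,z)$, and suppose $\delta=\delta(x,z)>0$. The angle $\theta=\delta/(8\epsilon b)$ is small. In the flat $\R^m\subset T_z$, choose a direction $\zeta$ at angle $\theta$ from $-v_{zx}$ such that
\[
\ell(\zeta)\ge\ell(v_{zx})+(1-\epsilon)b\theta .
\]
Let $z(t)$, $0\le t\le r$, follow an affine ray with direction $\zeta$. Comparison gives
\[
\angle_x(z,z(t))\le\theta,\qquad \angle_{z(t)}(x,z)\le(1+\epsilon)\frac{\theta r}{r+t},
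\]
and shows that $v_{xz(t)}$ has speed at most $(1+3\epsilon)\theta r/(r+t)^2$. All the types involved stay in $\mathcal U$. Since $\ell(v_{z(t)z})=\ell(\zeta)$, we have
\[
\ell(v_{z(t)x})\ge\ell(v_{zx})+b\theta\Bigl(\frac t{r+t}-4\epsilon\Bigr).
\]
As long as $\delta(x,z(t))$ stays positive, \eqref{slow} gives
\[
\ell(v_{xz(t)})\le\ell(v_{xz})+b\theta\Bigl(\frac{\lambda t}{r+t}+3\epsilon\Bigr).
\]
Subtracting, we get
\[
\delta(x,z(t))\ge\frac\delta8+\frac{16\,\delta\,t}{r+t}.
\]
So $\delta(x,z(t))$ does stay positive. The point $z'=z(r)$ satisfies $d(x,z')\le2r$ and $\delta(x,z')\ge8\delta$.

Fix a small $r_0$, and repeat this step $k$ times, where $k$ is largest with $2^kr\le r_0$. The angles $\theta$ grow at least geometrically, so their sum is at most twice the last one. That is small if $r_0$ is small, so the types remain in $\mathcal U$. Since $\delta$ is bounded, we obtain $\delta(x,z)\le C8^{-k}\le C'd(x,z)^3$. Exchanging $x$ and $z$ gives the same bound for $|\delta|$. Applied to subsegments, this shows that $\ell$ is constant along the segment.
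\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The segments in Lemma~\ref{amplify} form an open set. By Corollary~\ref{types} and Lemma~\ref{typecont}, each of them has the same type at both ends. So the type is locally constant along a geodesic wherever it is interior. By continuity, a segment that misses $V$ and has interior type somewhere has constant type, and is affine.

Let $[x,z]$ be an arbitrary segment very near a point $o\notin V$, and put $r=d(x,z)$. There is a constant $c=c(m)>0$ with the following property. For small $\theta$, some direction within $\theta$ of an antipode of $v_{zx}$ has all components of length at least $c\theta$. Follow a geodesic in this direction for time $2r/c$, to a point $z'$. This geodesic has constant type, and $\angle_{z'}(x,z)<c\theta$. So $v_{z'x}$ has interior type, and $[x,z']$ is affine. As $\theta\to0$, these segments subconverge to one containing $[x,z]$.

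Hence $f$ is affine on every segment that misses $V$. If $V$ is empty, Lemma~\ref{splitting} gives the first alternative. If not, Lemmas~\ref{splitting} and~\ref{vertices} give the second.
\end{proof}

\Subsection{Rigidity}

\begin{proof}[Proof of Corollary~\ref{cor-affine}]
In case (2) there are no vertices. In case (3) we must have $m=1$.

For (1), suppose $X$ is an $n$-manifold with a vertex $x$. By \cite[\S3]{LNtop}, $T_x$ is a homology $n$-manifold and $\Sigma_x$ is a homology $(n-1)$-manifold. The two local factors of $T_x\setminus\{0\}$ thus have constant dimensions $n_1,n_2$, with $n_1+n_2=n$. The sets $Q$ and $P$ of Lemma~\ref{vertices} have dimensions $n_1-1$ and $n_2-1$. A closed set that disconnects a connected homology $(n-1)$-manifold has dimension at least $n-2$. Hence $n_1,n_2\ge n-1$, and so $n\le2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-compact}]
The universal cover is proper and geodesically complete, and has no cut points. Its identity map is projective from one lifted metric to the other. Lemma~\ref{lipschitz} was proved without any growth assumption, so $K$ is locally bounded. It is also invariant under the deck group, and is therefore bounded.
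\end{proof}

\end{document}
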